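\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Tors}{\operatorname{Tors}}

\title{Non-slice knots in homology spheres with slice cables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct knots in homology spheres that are not slice, not even algebraically, and whose $(2,1)$-cables bound smooth disks in contractible $4$-manifolds. Cabling is therefore not injective on the homology concordance group. The four-genera of these knots can be arbitrarily large. For knots in $S^3$, we deduce that cabling fails to be injective modulo every term of the Cochran--Orr--Teichner filtration. Injectivity on the concordance group of knots in $S^3$ itself is not settled here.
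\end{abstract}

\maketitle

\section{Introduction}

Write $\mathcal{C}$ for the smooth concordance group of knots in $S^3$. Write $\wh{\mathcal{C}}$ for the \emph{homology concordance group} \cite{Lev16,HLL22}. Its elements are knots in homology spheres that bound homology balls, taken up to smooth concordance in homology cobordisms. A knot $K\subset Y$ is zero in $\wh{\mathcal{C}}$ exactly when it bounds a smooth disk in some homology ball with boundary $Y$. For each $p\geq 2$, the $(p,1)$-cable defines a map
\[
\wh{\mathcal{C}}\longrightarrow\wh{\mathcal{C}};\qquad [K]\longmapsto[K_{p,1}],
\]
and likewise a self-map of $\mathcal{C}$. This paper concerns the question of whether these maps are injective. In its weakest form, the question is whether a knot with a slice cable must be slice.

After inverting $p$, the answer is yes. Cochran, Franklin, Hedden, and Horn showed that if $K_{p,1}$ is slice, then $K$ is slice in a $\Z[1/p]$-homology ball \cite{CFHH13}. Cochran, Davis, and Ray proved injectivity on $\Z[1/p]$-concordance classes \cite{CDR14}. Over the integers, the standard test case has been the figure-eight knot. It is slice in a $\Z[1/2]$-homology ball, and its $(2,1)$-cable is algebraically slice \cite{Kaw09,Cha07}. That cable is not ribbon \cite{Miy94}, and it was eventually shown not to be smoothly slice \cite{DKMPS24}. The other cables of the figure-eight knot are not smoothly slice either \cite{HKPS22,KPT25}. To our knowledge, no non-slice knot with a slice cable has been found in any homology sphere. We give such examples.

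\begin{thm}\label{thm:main}
There is a knot $K$ in the boundary $Y$ of a compact contractible smooth $4$-manifold $V$ such that $K_{2,1}$ bounds a smoothly embedded disk in $V$, while $K$ bounds no locally flat disk in any homology ball with boundary $Y$. In particular, the $(2,1)$-cabling map on $\wh{\mathcal{C}}$ is not injective.
\end{thm}

\noindent The simplest example is the core of $-1/2$-surgery on the figure-eight knot. It has the same exterior as the figure-eight knot, so it fails the Fox--Milnor condition.

The failure of injectivity can be made as large as we like. Let $g_4(K)$ be the least genus of a smooth, compact, connected, oriented surface bounded by $K\subset Y$ in any homology ball with boundary $Y$.

\begin{thm}\label{thm:genus}
For every $g\geq 0$, the knot $K$ in Theorem~\ref{thm:main} can be chosen with $g_4(K)>g$. Hence infinitely many elements of $\wh{\mathcal{C}}$ have slice $(2,1)$-cables.
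\end{thm}

We now turn to knots in $S^3$. Let $\mathcal{F}_n\subset\mathcal{C}$ be the subgroup of $n$-solvable knots of Cochran, Orr, and Teichner \cite{COT03}. Recall that $\mathcal{F}_0$ consists of the knots with vanishing Arf invariant, and $\mathcal{F}_{0.5}$ of the algebraically slice knots. The figure-eight knot lies outside $\mathcal{F}_0$ and has its $(2,1)$-cable in $\mathcal{F}_{0.5}$. We replace $0.5$ by any number.

\begin{thm}\label{thm:solvable}
For every integer $n\geq 1$, there is a knot $K$ in $S^3$ with Alexander polynomial $t^2-3t+1$ such that $K_{2,1}$ is $n$-solvable. Thus $K\notin\mathcal{F}_0$ and $K_{2,1}\in\mathcal{F}_n$, and the $(2,1)$-cabling map is not injective modulo any term of the solvable filtration.
\end{thm}

We make two remarks on the scope of these results. First, they fall short of the question for $\mathcal{C}$. The homology spheres in Theorems~\ref{thm:main} and~\ref{thm:genus} are never $S^3$, and the knot in Theorem~\ref{thm:solvable} depends on $n$. We do not exhibit a non-slice knot in $S^3$ whose cable is slice.

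Secondly, the results restrict how injectivity on $\mathcal{C}$ could be proved. By Theorem~\ref{thm:main}, no argument that works in every homology sphere can succeed. By Theorem~\ref{thm:solvable}, the vanishing of the obstructions of \cite{COT03} for $K_{2,1}$ up to any fixed order, including the Casson--Gordon invariants, does not even force the Arf invariant of $K$ to vanish.

All three theorems rest on the following statement.

\begin{thm}\label{thm:key}
Let $J$ be a strongly negative amphichiral knot in $S^3$, and let $J'$ be the core of the surgery solid torus in $Y=S^3_{-1/2}(J)$. Then $Y$ bounds a compact contractible smooth $4$-manifold $V$, built from handles of index at most two, in which $J'_{2,1}$ bounds the cocore of a $2$-handle.
\end{thm}

\noindent The idea is to cut along the companion torus. The symmetry of $J$ acts freely on the exterior $E_J$, and we use it to fold $E_J\times[-1,1]$ into a twisted interval bundle. Kawauchi used such a bundle, formed from the zero-framed surgery on $J$, to prove that $J$ is rationally slice \cite{Kaw09}; see also Levine's analysis of the resulting rational ball \cite{Lev23}. We fold the exterior instead. The boundary torus then folds into the twisted interval bundle over the Klein bottle, which is also the result of zero-framed surgery on the $(2,1)$-pattern in a solid torus. The two descriptions agree once the meridian of $J$ is changed by twice the longitude. This change moves the knot out of $S^3$, but it preserves the zero-framed surgery. Any obstruction to sliceness computed from that manifold therefore survives.

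For Theorem~\ref{thm:genus}, we use A.~N.~Miller's construction of amphichiral knots of large four-genus \cite{Mil22}, together with a form of the Casson--Gordon--Gilmer bound \cite{CG86,Gil82} that involves only the zero-framed surgery. For Theorem~\ref{thm:solvable}, we use Davis's theorem that every knot in a homology sphere agrees with a knot in $S^3$ modulo any term of the solvable filtration \cite{Dav20}. We include proofs of the versions that we need.

\subsection*{Notation and conventions}
Manifolds are smooth and compact unless stated otherwise, and homology has integer coefficients unless others are shown. For a knot $K$ in an oriented homology sphere, $E_K$ is its exterior, $M_K$ is its zero-framed surgery, and $\Delta_K$ is its Alexander polynomial, defined up to units. Its meridian and Seifert longitude are $\mu_K$ and $\lambda_K$. The cable $K_{2,1}$ is the curve of class $2\lambda_K+\mu_K$ on $\partial E_K$. Surgery with coefficient $p/q$ fills the slope $p\mu_K+q\lambda_K$. The derived series of a group is $G^{(0)}=G$, $G^{(n+1)}=[G^{(n)},G^{(n)}]$.

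\section{Free involutions on knot exteriors}

\subsection{Strongly negative amphichiral knots}

\begin{defn}
A knot $J$ in $S^3$ is \emph{strongly negative amphichiral} if it is preserved by an orientation-reversing smooth involution $\tau$ of $S^3$ whose fixed set consists of two points, both on $J$.
\end{defn}

The figure-eight knot is strongly negative amphichiral; see \cite{Kaw09}. A connected sum of such knots is again one, since we can form the sum equivariantly at fixed points.

Fix $J$ and $\tau$, and choose a $\tau$-invariant tubular neighborhood of $J$. Then $\tau$ acts freely on $E_J$. We abbreviate $\mu_J$ and $\lambda_J$ to $\mu$ and $\lambda$.

\begin{lem}\label{lem:torus}
On $H_1(\partial E_J)$ we have $\tau_*\mu=\mu$ and $\tau_*\lambda=-\lambda$. Moreover, there are coordinates $(x,y)\in(\R/\Z)^2$ on $\partial E_J$ in which
\[
\tau(x,y)=(x+\tfrac12,\,-y),
\]
and in which the circles $\{y=\mathrm{const}\}$ are meridians of $J$.
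\end{lem}

\begin{proof}
At an isolated fixed point, the derivative of $\tau$ is $-\mathrm{Id}$. So $\tau$ rotates the meridian over this point by $\pi$, and $\tau_*\mu=\mu$. The class $\lambda$ generates the kernel of $H_1(\partial E_J)\to H_1(E_J)$, so $\tau_*\lambda=\pm\lambda$. The sign is negative because $\tau$ reverses the orientation of $\partial E_J$.

The quotient $\partial E_J/\tau$ is a Klein bottle, and $\tau$ is the deck transformation of its orientation cover. This gives the coordinates. The circles $\{y=\mathrm{const}\}$ represent a primitive $\tau$-invariant class, which must be $\pm\mu$.
\end{proof}

\subsection{The core of the surgery}

Let $J'\subset S^3_{-1/2}(J)$ be the core of the surgery solid torus, oriented parallel to $\lambda$.

\begin{lem}\label{lem:core}
We have $E_{J'}=E_J$, $M_{J'}=M_J$, and $\Delta_{J'}=\Delta_J$. The cable $J'_{2,1}$ is the curve of class $\mu$ on $\partial E_J$.
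\end{lem}

\begin{proof}
The exteriors agree by construction, and
\[
\mu_{J'}=\mu-2\lambda,\qquad \lambda_{J'}=\lambda .
\]
The zero-framed surgery and the Alexander polynomial depend only on the exterior and the longitude. Finally, $2\lambda_{J'}+\mu_{J'}=\mu$.
\end{proof}

\section{Construction of the slice disk}

In this section, we prove Theorems~\ref{thm:key} and~\ref{thm:main}.

\subsection{The twisted interval bundle}

Define
\[
O=E_J/\tau\qquad\text{and}\qquad Z=\bigl(E_J\times[-1,1]\bigr)\big/\bigl((e,u)\sim(\tau e,-u)\bigr).
\]
The involution in the second quotient is free and preserves orientation. So $Z$ is an orientable $4$-manifold, and it is an interval bundle over the nonorientable $3$-manifold $O$. After rounding corners,
\[
\partial Z=E_J\cup_{\partial E_J}N,\qquad
N=\bigl(\partial E_J\times[-1,1]\bigr)\big/\bigl((x,y,u)\sim(x+\tfrac12,-y,-u)\bigr).
\]
Here $E_J$ is the image of $E_J\times\{1\}$. We orient $Z$ so that $E_J$ has the boundary orientation.

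\begin{lem}\label{lem:seifert}
Translation in $x$ makes $N$ a Seifert fibered space over a disk with two exceptional fibers, both of order two. The fibers on $\partial N=\partial E_J$ have class $\mu$.
\end{lem}

\begin{proof}
The orbit space is the quotient of the annulus $(\R/\Z)\times[-1,1]$ by $(y,u)\mapsto(-y,-u)$, which is a disk. This involution fixes exactly the points $(0,0)$ and $(\frac12,0)$. The orbits over these points have stabilizers of order two, and all other orbits are free. The last assertion follows from Lemma~\ref{lem:torus}.
\end{proof}

Let $a\subset N$ be the exceptional fiber over $(0,0)$, and take a fibered tubular neighborhood of $a$. On its boundary, let $m$ be a meridian and $h$ a regular fiber. Since $h$ winds twice along $a$, we can choose a longitude $\ell$ with
\[
h=2\ell+m .
\]
Let $V$ be the result of attaching a $2$-handle to $Z$ along $a$ with framing $\ell$.

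\begin{lem}\label{lem:contractible}
The manifold $V$ is contractible and is built from handles of index at most two.
\end{lem}

\begin{proof}
Since $O$ is a connected $3$-manifold with nonempty boundary, it is built from handles of index at most two. The same then holds for the interval bundle $Z$, and for $V$.

The group $\pi_1(Z)=\pi_1(O)$ contains $\pi_1(E_J)$ with index two. The loop $a$ lifts to the path from $(0,0)$ to $(\frac12,0)$ in $\partial E_J$. Hence $a\notin\pi_1(E_J)$, and $a^2$ is a meridian of $J$. A meridian normally generates $\pi_1(E_J)$. The normal closure of $a$ therefore contains $\pi_1(E_J)$ properly, so $\pi_1(V)=1$.

Finally, $\chi(V)=\frac12\chi(E_J)+1=1$. A simply connected $2$-complex of Euler characteristic one is contractible.
\end{proof}

\subsection{The boundary}

We recall the statement of Theorem~\ref{thm:key}.

\begin{thm*}
The manifold $S^3_{-1/2}(J)$ bounds a contractible $4$-manifold, built from handles of index at most two, in which $J'_{2,1}$ bounds the cocore of a $2$-handle.
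\end{thm*}

\begin{proof}
We have $\partial V=E_J\cup N'$, where $N'$ is obtained from $N$ by surgery on $a$ with slope $\ell$. The curves $\ell$ and $h$ meet once. So the Seifert fibration extends over the new solid torus, and the core of that solid torus is a regular fiber. This core is the boundary of the cocore of the $2$-handle; call it $b$.

The space $N'$ is Seifert fibered over a disk with a single exceptional fiber, of order two. It is therefore a solid torus, whose meridian $\mu'$ meets a regular fiber twice. All regular fibers of $N'$ are isotopic. By Lemma~\ref{lem:seifert}, $b$ is isotopic to the curve of class $\mu$ on $\partial E_J$.

By Lemma~\ref{lem:contractible}, $\partial V$ is a homology sphere. Hence, up to sign, $\mu'=\mu+k\lambda$ for some integer $k$. Since $\mu'$ meets $\mu$ twice, $k=\pm2$.

If $k=-2$, then $\partial V=S^3_{-1/2}(J)$, and $b$ is $J'_{2,1}$ by Lemma~\ref{lem:core}. Suppose that $k=2$. By Lemma~\ref{lem:torus}, $\tau$ is an orientation-preserving diffeomorphism $-E_J\to E_J$ that takes $\mu+2\lambda$ to $\mu-2\lambda$ and fixes $\mu$. It extends to an orientation-preserving diffeomorphism $-\partial V\to S^3_{-1/2}(J)$ that takes $b$ to $J'_{2,1}$. So $-V$ has the required properties.
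\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J$ be the figure-eight knot, and put $K=J'$. By Theorem~\ref{thm:key}, $K_{2,1}$ bounds a smooth disk in a contractible manifold. By Lemma~\ref{lem:core}, $\Delta_K=t^2-3t+1$. Since $|\Delta_K(-1)|=5$ is not a square, $K$ fails the Fox--Milnor condition. It therefore bounds no locally flat disk in a homology ball. Thus $K$ and the unknot are distinct in $\wh{\mathcal{C}}$, and both have slice cables.
\end{proof}

\begin{rem}
If $J$ is nontrivial, then $S^3_{-1/2}(J)$ is not $S^3$, by the theorem of Gordon and Luecke \cite{GL89}. This is why the construction does not answer the question in $\mathcal{C}$.
\end{rem}

\section{Proofs of the applications}

\subsection{Knots of large four-genus}

For a closed oriented $3$-manifold $X$ and a character $\alpha\colon H_1(X)\to U(1)$, let $\rho(X,\alpha)$ be the Atiyah--Patodi--Singer invariant \cite{APS75}. We use two standard properties.

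\begin{itemize}
\item[(R1)] If $r$ copies of $X$ bound an oriented $4$-manifold $U$ over which $\alpha$ extends, then
\[
r\,\rho(X,\alpha)=\sigma(U)-\sigma_\alpha(U),
\]
where $\sigma_\alpha$ is the signature with coefficients in the associated local system $\C_\alpha$.

\item[(R2)] Let $c$ be a framed knot in $X$ with $\alpha(c)^5=1$, and let $L$ be a knot in $S^3$. Form $X'$ by \emph{infection}: replace a neighborhood of $c$ by $E_L$, gluing $\mu_L$ to the framed push-off of $c$ and $\lambda_L$ to the meridian of $c$. Then $H_1(X')=H_1(X)$, and
\[
\rho(X',\alpha)=\rho(X,\alpha)\pm\sigma_L(\alpha(c)).
\]
Here $\sigma_L$ is the Levine--Tristram signature, with $\sigma_L(1)=0$, and the sign is a universal convention.
\end{itemize}

Property (R2) is Litherland's formula; see \cite{Lit84}. To check it, glue $X\times[0,1]$ to $M_L\times[0,1]$ by identifying a neighborhood of $c$ with the surgery solid torus of $M_L$. By the Mayer--Vietoris sequence, the twisted and untwisted second homology of this cobordism come from its boundary. Both signatures therefore vanish, and $\rho(M_L,\cdot)$ is the Levine--Tristram signature up to sign.

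For a knot $K$, let $\wt M_K$ be the connected double cover of $M_K$, and set $T_K=\Tors H_1(\wt M_K)$. For $K$ in $S^3$, this is the first homology of the double branched cover, and the deck transformation acts on it by $-1$.

\begin{lem}\label{lem:filling}
If $g_4(K)\leq g$, then $M_K$ bounds a connected oriented $4$-manifold $W$ such that $H_1(M_K)\to H_1(W)$ is an isomorphism and $\dim H_2(W;\F_p)=2g$ for every prime $p$.
\end{lem}

\begin{proof}
Let $F$ be a surface of genus $g$ bounded by $K$ in a homology ball, and let $X$ be its exterior. Then $H_1(X)\cong\Z$ is generated by a meridian, and $\chi(X)=2g$. Frame $F$ so that the push-off induces the zero map $H_1(F)\to H_1(X)$. Let $H$ be a handlebody with $\partial H=F\cup D^2$, and put
\[
W=X\cup_{F\times S^1}(H\times S^1).
\]
Then $\partial W=M_K$ and $\chi(W)=2g$. Since $H_1(F)\to H_1(H)$ is onto, $H_1(W)\cong\Z$ is generated by the meridian. By duality, $H_3(W;\F_p)\cong H^1(W,M_K;\F_p)=0$. The Euler characteristic now gives the dimension of $H_2(W;\F_p)$.
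\end{proof}

\begin{prop}\label{prop:CG}
Suppose that $g_4(K)\leq g$ and that $T_K\cong(\Z/5)^d$ with $d>4g$. Then there is a character $\alpha$ of $H_1(\wt M_K)$ that is nontrivial on $T_K$ and satisfies $|\rho(\wt M_K,\alpha)|\leq 8g$.
\end{prop}

\begin{proof}
Take $W$ from Lemma~\ref{lem:filling}, and let $\wt W$ be its connected double cover. We use the following observation three times. For a finite free chain complex over a domain, the Betti numbers over the field of fractions are at most those obtained from any homomorphism of the domain to a field. Indeed, the ranks of the differentials can only drop.

Applied to the sign local system on $W$ and the map $\Z\to\F_2$, the observation gives
\begin{equation}\label{eq:b2}
b_2(\wt W)\leq b_2(W)+\dim H_2(W;\F_2)\leq 4g .
\end{equation}

We claim that the inclusion-induced map $i_*\colon H_1(\wt M_K)\to H_1(\wt W)$ is nonzero on $T_K$. Suppose not. The boundary map
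\[
\partial\colon H_2(\wt W,\wt M_K)\longrightarrow H_1(\wt M_K)
\]
is Poincar\'e dual to the restriction $H^2(\wt W)\to H^2(\wt M_K)$. On torsion subgroups, this restriction is the Pontryagin dual of $i_*\colon T_K\to\Tors H_1(\wt W)$, so it vanishes. By \eqref{eq:b2}, the image of $\partial$ is then generated by at most $4g$ elements. This image is $\ker i_*$, which contains $T_K$. That contradicts $d>4g$.

We can therefore choose a character $\beta$ of $H_1(\wt W)$, of order a power of $5$, that is nontrivial on $i_*(T_K)$. Let $\varphi\colon H_1(\wt W)\to\Z$ classify the infinite cyclic cover $W_\infty\to\wt W$, where $W_\infty$ is the infinite cyclic cover of $W$. Choose a transcendental number $\omega\in U(1)$, and set $\alpha=\beta\,\omega^{\varphi}$. Then $\alpha$ is nontrivial on $T_K$.

The local system $\C_\alpha$ is defined over the subring $\Z[\xi][\omega^{\pm1}]$ of $\C$, where $\xi$ is a root of unity of order a power of $5$. Map this ring to $\F_5(t)$ by $\xi\mapsto1$ and $\omega\mapsto t$. The observation shows that $\dim H_2(\wt W;\C_\alpha)$ is at most the rank of $H_2(W_\infty;\F_5)$ over $\F_5[t^{\pm1}]$. Here $t=s^2$, where $s$ generates the deck group of $W_\infty\to W$. So this rank is twice the rank over $\F_5[s^{\pm1}]$. Setting $s=1$ bounds the latter by $\dim H_2(W;\F_5)=2g$. Thus
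\[
\dim H_2(\wt W;\C_\alpha)\leq 4g .
\]
Together with \eqref{eq:b2} and (R1), this gives $|\rho(\wt M_K,\alpha)|\leq 8g$.
\end{proof}

The next construction follows Miller \cite{Mil22}.

\begin{prop}\label{prop:large}
For all integers $d\geq1$ and $B\geq 0$, there is a strongly negative amphichiral knot $J$ with $T_J\cong(\Z/5)^d$ such that $|\rho(\wt M_J,\alpha)|>B$ for every character $\alpha$ that is nontrivial on $T_J$.
\end{prop}

\begin{proof}
Let $R$ be the connected sum of $d$ figure-eight knots, with involution $\tau$. Then $T_R\cong(\Z/5)^d$. It is also the torsion subgroup of $H_1(\wt E_R)$, where $\wt E_R$ is the connected double cover of $E_R$.

The involution $\tau$ lifts to a diffeomorphism $\wt\tau$ of $\wt E_R$. By Lemma~\ref{lem:torus}, $\tau$ rotates a meridian by half a turn, so $\wt\tau^{\,2}$ is the nontrivial deck transformation. Hence $\wt\tau_*^{\,2}=-1$ on $T_R$. Since $2^2=-1$ in $\F_5$, there is a basis $e_1,\dots,e_d$ of $T_R$ with
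\[
\wt\tau_*e_i=\pm2e_i .
\]

Choose loops $c_1,\dots,c_d$ in $E_R$ that are projections of loops representing $e_1,\dots,e_d$. We can arrange that the $2d$ curves $c_i$ and $\tau c_i$ form an unlink in $S^3$, as follows. Let $X=(S^3\smallsetminus\operatorname{Fix}\tau)/\tau$. The images of the $c_i$ in $X$ are null-homotopic, because they lift to loops in a simply connected space. So crossing changes along finitely many arcs turn them into a link that bounds disjoint disks in $X$. By general position, these arcs miss the image of $R$. The crossing changes then preserve the homotopy classes of the $c_i$ in $E_R$, and the disks lift to $2d$ disjoint disks in $S^3$.

Let $L_i$ be the connected sum of $2^iq$ copies of the torus knot $T_{2,5}$, where the integer $q>0$ is chosen below. Using zero framings, infect along $c_i$ by $L_i$ and along $\tau c_i$ by the mirror image of $L_i$. Since the curves form an unlink, the resulting $3$-manifold is $S^3$. The involution extends by exchanging the two copies of each $E_{L_i}$. So the image $J$ of $R$ is strongly negative amphichiral.

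The two lifts of $c_i$ represent $\pm e_i$, and the two lifts of $\tau c_i$ represent $\pm 2e_i$. By (R2), $H_1(\wt M_J)=H_1(\wt M_R)$ and
\begin{equation}\label{eq:infection}
\rho(\wt M_J,\alpha)=\rho(\wt M_R,\alpha)\pm2\sum_{i=1}^d\Bigl(\sigma_{L_i}\bigl(\alpha(e_i)\bigr)-\sigma_{L_i}\bigl(\alpha(e_i)^2\bigr)\Bigr).
\end{equation}
For $\zeta=e^{2\pi\sqrt{-1}/5}$, the signatures of $T_{2,5}$ at $\zeta^{\pm1}$ and at $\zeta^{\pm2}$ are $-2$ and $-4$, respectively. So the last term of \eqref{eq:infection} equals
\[
4q\sum_{i=1}^d\delta_i\,2^i,\qquad \delta_i\in\{0,\pm1\},
\]
where $\delta_i=0$ exactly when $\alpha(e_i)=1$. If $\alpha$ is nontrivial on $T_J$, this has absolute value at least $8q$.

The group $H_3(\Z\oplus T_R)$ is finite. So some number of copies of $\wt M_R$ bounds a fixed $4$-manifold over which every character extends. By (R1), there is a constant $C$ with $|\rho(\wt M_R,\alpha)|\leq C$ for all $\alpha$. It remains to choose $q$ with $8q>B+C$.
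\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Apply Proposition~\ref{prop:large} with $d=4g+1$ and $B=8g$, and let $K=J'$. By Theorem~\ref{thm:key}, $K_{2,1}$ bounds a smooth disk in a contractible manifold. By Lemma~\ref{lem:core}, $M_K=M_J$, so Proposition~\ref{prop:CG} shows that $g_4(K)>g$. Also, $|\Delta_K(-1)|=|T_J|=5^{4g+1}$ is not a square, so $K$ bounds no locally flat disk in a homology ball. Finally, $g_4$ depends only on the class in $\wh{\mathcal{C}}$, so these knots represent infinitely many classes.
\end{proof}

\subsection{Knots in the three-sphere}

We first recall the definition from \cite{COT03}. A knot $K$ in $S^3$ is \emph{$n$-solvable} if $M_K$ bounds a spin $4$-manifold $W$ with the following properties, where $G=\pi_1(W)$.
\begin{itemize}
\item The map $H_1(M_K)\to H_1(W)$ is an isomorphism.
\item There are classes $u_1,v_1,\dots,u_r,v_r\in H_2(W;\Z[G/G^{(n)}])$ that project to a basis of $H_2(W)$. Their equivariant intersection numbers satisfy $\langle u_i,u_j\rangle=0$ and $\langle u_i,v_j\rangle=\delta_{ij}$, and the equivariant self-intersection number of each $u_i$ vanishes.
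\end{itemize}

Let $K$ be a knot in a homology sphere $Y$, and fix $n\geq1$. Put $\pi=\pi_1(E_K)$ and $\Gamma=\pi/\pi^{(n)}$. Let $x\mapsto\overline{x}$ be the involution of $\Z[\Gamma]$ that inverts group elements, and let $\varepsilon\colon\Z[\Gamma]\to\Z$ be the augmentation.

Suppose that $L=L_1\cup\dots\cup L_{2r}$ is a framed link in $E_K$ whose components lie in $\pi^{(n+1)}$. Choose lifts $\wt L_i$ to the $\Gamma$-cover of $E_K$. They are null-homologous there, so we can define
\[
\Lambda_{ij}=\sum_{\gamma\in\Gamma}\lk\bigl(\wt L_i,\gamma\wt L_j\bigr)\,\gamma\ \in\ \Z[\Gamma],
\]
using the framing when $i=j$. We have $\Lambda_{ji}=\overline{\Lambda_{ij}}$, and $\varepsilon(\Lambda)$ is the linking matrix of $L$ in $Y$.

Attach $2$-handles to $E_K\times[0,1]$ along $L\times\{1\}$. Take a surface bounded by $\wt L_i$, project it to $E_K$, push it into the interior, and cap it off with the core of the $i$th handle. This gives an immersed closed surface $S_i$ whose fundamental group maps trivially to $\Gamma$. The equivariant intersection matrix of the $S_i$ is $\Lambda$. If $w_i\in\Z[\Gamma]$ counts the double points of $S_i$, and $e(S_i)$ is its normal Euler number, then
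\begin{equation}\label{eq:wall}
\Lambda_{ii}=w_i+\overline{w_i}+e(S_i).
\end{equation}

Write $H_r$ for the direct sum of $r$ copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The following is the form of Davis's theorem \cite{Dav20} that we need.

\begin{prop}\label{prop:davis}
If $Y$ bounds a homology ball, then there is a framed link $L$ in $E_K$ such that
\begin{itemize}
\item[(i)] surgery on $L$ turns $Y$ into $S^3$,
\item[(ii)] every component of $L$ lies in $\pi^{(n+1)}$, and
\item[(iii)] $\Lambda=H_r$ for some $r$.
\end{itemize}
\end{prop}

\begin{proof}
Puncturing the homology ball gives a spin cobordism of signature zero from $Y$ to $S^3$. Trade its $1$- and $3$-handles for $2$-handles by spin surgeries on circles. The resulting intersection form is even and unimodular of signature zero, so it is isomorphic to some $H_r$. After handle slides, we obtain a framed link $L\subset Y$ that satisfies (i) and has linking matrix $H_r$. From now on, we change $L$ only by isotopies in $Y$, which may cross $K$.

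Since $\pi_1(Y)$ is perfect, $\pi^{(n+1)}$ maps onto $\pi_1(Y)$. The class of $L_i$ in $\pi$ therefore differs from an element of $\pi^{(n+1)}$ by a product of conjugates of $\mu_K^{\pm1}$. Pushing a finger of $L_i$ across $K$ multiplies its class by any chosen conjugate of $\mu_K^{\pm1}$. So we can achieve (ii).

For (iii), take a small ball $D$ that meets $K$ in a trivial arc and misses $L$. Inside $D$, let $b\cup b'$ be the Bing double of a meridian of $K$, with zero framings. Both $b$ and $b'$ are null-homotopic in a solid torus neighborhood of this meridian. In the $\Gamma$-cover, their equivariant linking number is $\pm(1-\mu_K)$ up to a group element. Their self-linking numbers and their linking numbers with $L$ vanish. On the other hand, $b\cup b'$ bounds disjoint disks in $D$.

Band-sum $L_i$ with $b$ and $L_j$ with $b'$, using bands in $E_K$ that avoid the interiors of these disks. We allow $i=j$. The bands can follow arbitrary classes in $\pi$, since $\pi_1(E_K\smallsetminus D)\to\pi$ is onto. This move preserves the framed isotopy class of $L$ in $Y$ and the classes of its components in $\pi$. It adds $x$ to $\Lambda_{ij}$ and $\overline{x}$ to $\Lambda_{ji}$, where
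\[
x=\pm\gamma(1-\mu_K)\gamma'
\]
and the sign and the elements $\gamma,\gamma'\in\Gamma$ are arbitrary.

The quotient of $\Gamma$ by the normal closure of $\mu_K$ is a solvable quotient of the perfect group $\pi_1(Y)$, so it is trivial. Hence the elements $x$ above generate $\ker\varepsilon$ as an abelian group. Since $\varepsilon(\Lambda)=H_r$, we can correct every off-diagonal entry of $\Lambda$. On the diagonal, $\varepsilon(\Lambda_{ii})=0$, so \eqref{eq:wall} gives
\[
\Lambda_{ii}=x_i+\overline{x_i},\qquad x_i=w_i-\varepsilon(w_i)\in\ker\varepsilon .
\]
Moves with $i=j$ therefore make these entries zero.
\end{proof}

Finally, we prove Theorem~\ref{thm:solvable} in a more general form. The statement in the introduction is the case where $J$ is the figure-eight knot, since a knot with $|\Delta(-1)|=5$ has Arf invariant one.

\begin{thm}
For every strongly negative amphichiral knot $J$ and every $n\geq1$, there is a knot $K$ in $S^3$ such that $\Delta_K=\Delta_J$ and $K_{2,1}$ is $n$-solvable.
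\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:davis} to $J'\subset Y=S^3_{-1/2}(J)$; this is allowed by Theorem~\ref{thm:key}. Let $K\subset S^3$ be the image of $J'$ after surgery on the resulting link $L$. The components of $L$ have linking number zero with $J'$. So the surgery preserves the Seifert longitude, and it carries $J'_{2,1}$ to $K_{2,1}$.

We first compare Alexander modules. Let $A$ be the first homology of the infinite cyclic cover of $E_{J'}\smallsetminus L$, and let $m_i,\ell_i\in A$ be the lifted meridians and framed longitudes of $L$. The Alexander modules of $J'$ and $K$ are the quotients of $A$ by the submodules generated by the $m_i$ and by the $\ell_i$, respectively. By (ii), the lifts of the $L_i$ are null-homologous in the infinite cyclic cover of $E_{J'}$. So the $\ell_i$ are expressed in terms of the $m_i$ by the image of $\Lambda$ over $\Z[t^{\pm1}]$. This image is $H_r$, which is invertible. The two submodules therefore agree, and $\Delta_K=\Delta_{J'}=\Delta_J$.

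Next, let $Z_0$ be the exterior of the slice disk for $J'_{2,1}$ given by Theorem~\ref{thm:key}. It has the homology of a circle, generated by a meridian of the cable. Its boundary is the zero-framed surgery on $J'_{2,1}$, which contains $E_{J'}$. Attach $2$-handles to $Z_0$ along $L\subset E_{J'}$, and call the result $W$. Then
\[
\partial W=M_{K_{2,1}} .
\]
Since $L$ is null-homologous, $H_1(\partial W)\to H_1(W)\cong\Z$ is an isomorphism. The surfaces $S_1,\dots,S_{2r}$ lie in the union of the handles and a collar on $E_{J'}$, and they form a basis of $H_2(W)$. The intersection form $H_r$ is even and $H_1(W)$ is torsion-free, so $W$ is spin.

Put $G=\pi_1(W)$. The inclusion induces a homomorphism $\Gamma\to G/G^{(n)}$. Hence the $S_i$ define classes in $H_2(W;\Z[G/G^{(n)}])$, with intersection matrix $H_r$. By \eqref{eq:wall}, each $e(S_i)$ is even, so we can make it zero by adding local kinks. Then $w_i+\overline{w_i}=0$, which implies that $w_i$ vanishes modulo the relations $\gamma=\gamma^{-1}$. Thus the equivariant self-intersection numbers vanish. The classes $u_i=[S_{2i-1}]$ and $v_i=[S_{2i}]$ show that $K_{2,1}$ is $n$-solvable.
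\end{proof}

\end{document}
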